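\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mythm}{Theorem}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\SL}{\mathrm{SL}}

\title{Cup squares and the algebraic spectral gap\\ in higher cohomology}
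\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
L\'opez Neumann and Nowak proved that, for groups of cohomological dimension less than $2n$, an algebraic spectral gap for the one-sided Laplacian is equivalent to vanishing of unitary cohomology in degree $n$. We show that for odd $n$ the equivalence holds with no assumption on the dimension. For every even $n$ we construct a counterexample of dimension $2n$, so their bound is optimal in even degrees. Both results come from a characterization valid in all degrees: the algebraic spectral gap exists exactly when every non-zero unitary cohomology class of degree $n$ has non-zero cup square in $H^{2n}(\G,\R)$.
\end{abstract}

\section*{Introduction}

Kazhdan's property $(T)$ can be certified by a finite computation. By a theorem of Ozawa \cite{ozawa}, a finitely generated group $\G$ with Laplacian $\D\in\R\G$ has property $(T)$ if and only if $\D^2-\lambda\D$ is a sum of hermitian squares in $\R\G$ for some $\lambda>0$. Property $(T)$ is also equivalent to the vanishing of $H^1(\G,\pi)$ for all unitary representations $\pi$, and to all these spaces being Hausdorff \cite[Section 2.12]{BHV}. In higher degrees the last two conditions differ, and one may ask what Ozawa's equation detects there.

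Let $d_{n-1}\in\M_{k_n\times k_{n-1}}(\R\G)$ be the matrix of the codifferential from degree $n-1$ to degree $n$, and let $\D^+_{n-1}=d_{n-1}^*d_{n-1}$ be the one-sided Laplacian. We say that $\G$ has an \emph{algebraic spectral gap in degree $n$} if
\begin{equation}\label{eq:gap}
(\D_{n-1}^+)^2-\lambda\D_{n-1}^+=\sum_i M_i^*M_i
\end{equation}
for some $\lambda>0$ and finitely many $M_i\in\M_{k_{n-1}}(\R\G)$. Bader and Nowak \cite{BN} showed that positivity of the left hand side in all unitary representations characterizes the groups for which $H^n(\G,\pi)$ is always Hausdorff. L\'opez Neumann and Nowak \cite[Theorem 1]{LN} discovered that the exact equation \eqref{eq:gap} is stronger. If $\G$ is of type $F$ and
\begin{equation}\label{eq:range}
n\geq(\cdim_\Q(\G)+1)/2,
\end{equation}
then \eqref{eq:gap} is equivalent to the vanishing of $H^n(\G,\pi)$ for all $\pi$. Under the same hypothesis they characterized vanishing by an extension property for positive functionals on the image of the map $D_{n-1}(a)=d_{n-1}^*ad_{n-1}$ \cite[Theorem 2]{LN}. The role of \eqref{eq:range} is to ensure that $\ker D_{n-1}$ equals a certain subspace $\SC_n$, the split conjugation space. They asked whether this equality always holds \cite[Question 3]{LN}, which would make their theorems unconditional.

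We determine in which degrees the hypothesis \eqref{eq:range} can be removed. The answer depends on the parity of $n$.

\begin{mythm}\label{thm:A} (Corollary \ref{cor:odd})
Let $\G$ be a group of type $F_n$, or more generally of type $FP_n(\R)$. Suppose that $n$ is odd, or that $H_{2n}(\G,\R)=0$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $H^n(\G,\pi)=0$ for every unitary representation $\pi$ of $\G$.
\item[(2)] $\G$ has an algebraic spectral gap in degree $n$.
\item[(3)] Every positive hermitian functional on $\im D_{n-1}$ extends to a positive hermitian functional on $\M_{k_{n-1}}(\R\G)$.
\end{enumerate}
\end{mythm}

Thus in odd degrees the only remaining assumption is the finiteness needed to write down \eqref{eq:gap}. In even degrees the equivalence breaks down in the first dimension excluded by \eqref{eq:range}.

\begin{mythm}\label{thm:B} (Theorem \ref{thm:counter})
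For every even $n\geq2$ there is a group $\G$ of type $F$ with $\cdim_\Q(\G)=2n$ that satisfies conditions (2) and (3) of Theorem \ref{thm:A}, although $H^n(\G,\R)\neq0$.
\end{mythm}

The groups in Theorem \ref{thm:B} are amalgams $(\La\times\La)*_\La L$, where $\La\leq L$ are cocompact lattices in $\SL_{n+1}(\Q_p)$ and $\SL_{n+2}(\Q_p)$. If the dimension is not restricted, there are also counterexamples with property $(T)$, namely $\mathrm{Sp}_{2g}(\Z)$ for large $g$ (Example \ref{ex:sp}).

Both theorems follow from a description of what \eqref{eq:gap} means for an arbitrary group. The cup product, followed by the real part of the inner product, defines a quadratic map
$$q:H^n(\G,\pi)\to H^{2n}(\G,\R),\qquad q(x)=\operatorname{Re}\langle x\cup x\rangle,$$
which we call the \emph{cup square}. It is identically zero when $n$ is odd.

\begin{mythm}\label{thm:C} (Theorem \ref{thm:main})
Let $n\geq1$ and let $\G$ be a group of type $FP_n(\R)$. Then $\G$ has an algebraic spectral gap in degree $n$ if and only if $q(x)\neq0$ for every unitary representation $\pi$ and every non-zero $x\in H^n(\G,\pi)$.
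\end{mythm}

The link between sums of squares and cup products is an isomorphism
$$\ker D_{n-1}/\SC_n\simeq H_{2n}(\G,\R),$$
under which the involution acts by $(-1)^n$ (Theorem \ref{thm:kernel}). In particular, the answer to \cite[Question 3]{LN} is negative in every degree. The cup square turns out to be the exact obstruction to the higher Gelfand--Naimark--Segal construction of \cite{LN} (Theorem \ref{thm:gns}). The same dichotomy between odd and even degrees holds for the characterization of the higher property $H_T$ given in \cite{LN} (Corollary \ref{cor:HT}).

Two of our ingredients were known in degree one. For $n=1$ the isomorphism above is essentially an exact sequence of Netzer and Thom \cite[Lemma 5.6]{NT}. Franz, Gerhold and Thom \cite[Section 3]{FGT} used that sequence to show that a cup product obstructs the existence of a generating functional for a $1$-cocycle. The passage between cocycles and functionals on $\im D_{n-1}$ is due to \cite{LN}, and our separation argument follows the pattern of \cite{ozawa, BN}.

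\tableofcontents

\section{Matrices over group algebras and group cohomology}\label{sec:prelim}

Throughout, $n\geq1$ and $\G$ is a group of type $FP_n(\R)$. We fix a resolution
$$\cdots\to P_{1}\xrightarrow{\partial_1}P_0\xrightarrow{\partial_0}P_{-1}=\R\to0$$
by free left $\R\G$-modules such that $P_j=(\R\G)^{k_j}$ has finite rank for $0\leq j\leq n$. For a group of type $F_n$ we may use the chain complex of a contractible free $\G$-complex with cocompact $n$-skeleton, which is the setting of \cite{LN}. Elements of $P_j$ are written as rows, so that $\partial_j(v)=vd_{j-1}$ for a matrix $d_{j-1}\in\M_{k_j\times k_{j-1}}(\R\G)$ when $1\leq j\leq n$. The adjoint of a matrix is obtained by transposing it and applying $\gamma\mapsto\gamma^{-1}$ to the entries.

We put $A_j=\M_{k_j}(\R\G)$ and abbreviate
$$d=d_{n-1},\qquad \D^+=d^*d\in A_{n-1},\qquad \D^-=dd^*\in A_n .$$
The map $D=D_{n-1}:A_n\to A_{n-1}$, $D(a)=d^*ad$, commutes with the involution and satisfies
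\begin{equation}\label{eq:Dgap}
D(\D^--\lambda I)=(\D^+)^2-\lambda\D^+ .
\end{equation}
We write $\Sigma^2A_j$ for the cone of finite sums of hermitian squares in $A_j$. Splitting matrices into rows shows that it consists of the finite sums $\sum v_i^*v_i$ with $v_i\in P_j$.

For left $\R\G$-modules $V$ and $W$, let $V\otimes_\G W$ be the space of coinvariants of $V\otimes_\R W$ under the diagonal action. If $e_1,\dots,e_{k_j}$ is the standard basis of $P_j$, then the elements $e_r\otimes\gamma e_s$ form a basis of $P_j\otimes_\G P_j$. Therefore
\begin{equation}\label{eq:tensor}
P_j\otimes_\G P_j\to A_j,\qquad u\otimes v\mapsto u^*v,
\end{equation}
is an isomorphism of vector spaces. It turns the flip of the two factors into the involution, and $\partial_n\otimes\partial_n$ into $D$. It also identifies linear functionals on $A_j$ with invariant bilinear forms on $P_j$.

The next lemma is known; see \cite[Corollary 13]{BN} and \cite[Proposition 3.1]{LN}. We give the short proof in the form needed here.

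\begin{lem}\label{lem:cone}
\begin{enumerate}
\item[(1)] For every hermitian $a\in A_n$ there is $C>0$ with $CI\pm a\in\Sigma^2A_n$.
\item[(2)] $D(\Sigma^2A_n)=\im D\cap\Sigma^2A_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The hermitian elements are spanned by the matrices $u^*v+v^*u$ with $u=e_r$ and $v=\gamma e_s$. For these,
$$2I\pm(u^*v+v^*u)=(u\pm v)^*(u\pm v)+(I-e_r^*e_r)+(I-e_s^*e_s)\in\Sigma^2A_n.$$

(2) One inclusion follows from $D(v^*v)=(vd)^*(vd)$. For the other, give $P_{n-2}$ an invariant inner product: the $\ell^2$ inner product if $n\geq2$, and the usual one on $\R$ if $n=1$. By \eqref{eq:tensor} there is a functional $f$ on $A_{n-1}$ with $f(u^*v)=\langle\partial_{n-1}u,\partial_{n-1}v\rangle$. It vanishes on $\im D$. If $\sum u_i^*u_i\in\im D$, then applying $f$ gives $\partial_{n-1}u_i=0$ for all $i$. By exactness $u_i=v_id$ with $v_i\in P_n$, and so $\sum u_i^*u_i=D(\sum v_i^*v_i)$.
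\end{proof}

\emph{All Hilbert spaces will be regarded as real}, with the real part of the inner product in the complex case. A \emph{representation} is an action by linear isometries on such a space. Every unitary representation is a representation in this sense, and every representation is a direct summand of its complexification. Hence it makes no difference, in any of our conditions, whether we quantify over all representations or over the unitary ones.

Let $(\pi,\Hs)$ be a representation. A column $z\in\Hs^{k_j}$ defines the $j$-cochain $v\mapsto\pi(v)z$ on $P_j$. Set $N=\ker\partial_n=\im\partial_{n+1}$. The spaces of $n$-cocycles and $n$-coboundaries are
$$Z^n(\G,\pi)=\{z\in\Hs^{k_n}:\pi(v)z=0\text{ for all }v\in N\},\qquad B^n(\G,\pi)=\pi(d)\Hs^{k_{n-1}}.$$
A cocycle $z$ is \emph{harmonic} if $\pi(d)^*z=0$, that is, if $z\perp B^n(\G,\pi)$. The reduced cohomology $\overline H^n(\G,\pi)$ is isomorphic to the space of harmonic cocycles.

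A functional $\psi$ on a $*$-invariant subspace $V\subseteq A_j$ is \emph{hermitian} if $\psi(a^*)=\psi(a)$, and \emph{positive} if it is non-negative on $V\cap\Sigma^2A_j$. Each $z\in\Hs^{k_j}$ gives a positive hermitian functional $\psi_z(a)=\langle\pi(a)z,z\rangle$ on $A_j$, and
\begin{equation}\label{eq:psi}
\psi_z(u^*v)=\langle\pi(u)z,\pi(v)z\rangle\qquad(u,v\in P_j).
\end{equation}
The usual GNS construction gives the converse, as in \cite[Proposition 1.2]{LN}.

\begin{lem}\label{lem:gns}
Every positive hermitian functional $\psi$ on $A_j$ equals $\psi_z$ for some representation $(\pi,\Hs)$ and some $z\in\Hs^{k_j}$.
\end{lem}

\begin{proof}
The form $(u,v)\mapsto\psi(u^*v)$ on $P_j$ is symmetric, positive semidefinite and invariant. Let $\Hs$ be the separated completion, and let $z$ be the column of the images of $e_1,\dots,e_{k_j}$. Then $\pi(v)z$ is the image of $v$, so $\psi=\psi_z$ by \eqref{eq:psi}.
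\end{proof}

\section{Split conjugation spaces}

\begin{defn}
The \emph{split conjugation space} $\SC_n\subseteq A_n$ is the linear span of the matrices $u^*v$ with $u,v\in P_n$ and at least one of $u,v$ in $N$.
\end{defn}

If $P_{n+1}$ has finite rank, then $N=P_{n+1}d_n$ and $\SC_n$ is the space of matrices $d_n^*x+yd_n$ introduced in \cite[Definition 3.2]{LN}. The space $\SC_n$ is $*$-invariant and contained in $\ker D$. The following theorem computes the quotient. Its proof is a dimension shifting argument, of which the telescoping argument in \cite[Theorem 3.3]{LN} is the case where the homology vanishes for reasons of dimension.

The tensor product complex $P\otimes_\R P$, with the diagonal action, is a free resolution of $\R$. So we may compute $H_*(\G,\R)$ from the complex $P\otimes_\G P$. For a chain $c$ of degree $2n$ in this complex, let $c_{n,n}\in P_n\otimes_\G P_n=A_n$ be its component of bidegree $(n,n)$.

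\begin{thm}\label{thm:kernel}
The assignment $c\mapsto c_{n,n}$ induces an isomorphism
$$\theta:H_{2n}(\G,\R)\to\ker D/\SC_n .$$
Moreover, $\theta(h)^*=(-1)^n\theta(h)$ for all $h$.
\end{thm}

\begin{proof}
Let $\Omega=P_n/N$, and let $\iota:\Omega\to P_{n-1}$ be the injection induced by $\partial_n$. By right exactness of the tensor product, \eqref{eq:tensor} identifies $\Omega\otimes_\G\Omega$ with $A_n/\SC_n$, and
$$\ker(\iota\otimes\iota)=\ker D/\SC_n.$$

Consider the truncated complex
$$T=(0\to\Omega\xrightarrow{\iota}P_{n-1}\to\cdots\to P_0\to0),$$
with $\Omega$ in degree $n$. The quotient map $P\to T$ is a quasi-isomorphism. Since $P$ is a non-negative complex of free modules, $P\otimes_\G P\to P\otimes_\G T$ is a quasi-isomorphism as well.

Let $T'\subseteq T$ be the subcomplex in degrees at most $n-1$. It consists of free modules, so $P\otimes_\G T'$ has the same homology as $\R\otimes_\G T'$. This homology vanishes in degrees $\geq n$, and in particular in degrees $2n-1$ and $2n$. The quotient $T/T'$ is the module $\Omega$ placed in degree $n$. The long exact sequence of $P\otimes_\G T'\subseteq P\otimes_\G T$ therefore gives
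$$H_{2n}(\G,\R)\simeq H_{2n}(P\otimes_\G T)\simeq H_n(P\otimes_\G\Omega).$$
The cokernel of $P_{n+1}\otimes_\G\Omega\to P_n\otimes_\G\Omega$ is $\Omega\otimes_\G\Omega$. Hence
$$H_n(P\otimes_\G\Omega)=\ker\big(\iota\otimes1:\Omega\otimes_\G\Omega\to P_{n-1}\otimes_\G\Omega\big).$$
As $P_{n-1}$ is free, the map $1\otimes\iota:P_{n-1}\otimes_\G\Omega\to P_{n-1}\otimes_\G P_{n-1}$ is injective. So the last kernel equals $\ker(\iota\otimes\iota)$. The composite of these isomorphisms sends the class of a cycle $c$ to the image of $c_{n,n}$ in $\Omega\otimes_\G\Omega$, which proves the first claim.

For the second claim, consider the map $u\otimes v\mapsto(-1)^{rs}v\otimes u$, where $u\in P_r$ and $v\in P_s$. It is an equivariant chain map of the free resolution $P\otimes_\R P$ that preserves the augmentation. It is thus equivariantly homotopic to the identity, and acts trivially on $H_{2n}(\G,\R)$. On the component of bidegree $(n,n)$ it acts by $a\mapsto(-1)^na^*$.
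\end{proof}

\begin{cor}\label{cor:SC}
We have $\ker D_{n-1}=\SC_n$ if and only if $H_{2n}(\G,\R)=0$. If $n$ is odd, then the two spaces always have the same hermitian elements.
\end{cor}

\begin{example}
The equality $\ker D_{n-1}=\SC_n$ fails for $\G=\Z^{2n}$. For $\Z^2=\langle s,t\rangle$, with $d_0=(1-s,\,1-t)^T$ and $d_1=(1-t,\,s-1)$, this can be checked by hand. The matrix
$$a=\begin{pmatrix}0&-s\\ t&0\end{pmatrix}$$
satisfies $d_0^*ad_0=(1-s)(1-t)+(t-1)(1-s)=0$. It is not in $\SC_1$, because all entries of a matrix in $\SC_1$ lie in the augmentation ideal.
\end{example}

\section{The GNS construction and the cup square}

Let $(\pi,\Hs)$ be a representation. The inner product is an equivariant map $\Hs\otimes_\R\Hs\to\R$, where the tensor product is algebraic.

\begin{defn}
The \emph{cup square} $q(x)\in H^{2n}(\G,\R)$ of a class $x\in H^n(\G,\pi)$ is the image of $x\cup x\in H^{2n}(\G,\Hs\otimes_\R\Hs)$ under this map. A cocycle $z$ is \emph{isotropic} if $q([z])=0$.
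\end{defn}

The cup square commutes with restriction to subgroups and does not depend on the resolution. The next proposition expresses it through the functional $\psi_z$.

\begin{prop}\label{prop:cup}
Let $z\in Z^n(\G,\pi)$. Then $\psi_z$ vanishes on $\SC_n$, and
\begin{equation}\label{eq:pairing}
\psi_z(\theta(h))=\langle q([z]),h\rangle\qquad\text{for all }h\in H_{2n}(\G,\R).
\end{equation}
Consequently, $\psi_z$ vanishes on $\ker D$ if and only if $z$ is isotropic. If $n$ is odd, every cocycle is isotropic.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:psi}. Compute the cup product on the resolution $P\otimes_\R P$, as in \cite[V.3]{brown}. Then $q([z])$ is represented by the cochain that equals
$$u\otimes v\mapsto\langle\pi(u)z,\pi(v)z\rangle=\psi_z(u^*v)$$
on $P_n\otimes P_n$ and is zero in the other bidegrees, up to a conventional sign that does not occur for even $n$. Its value on a cycle $c$ is $\psi_z(c_{n,n})$. This proves \eqref{eq:pairing} for even $n$, and proves it up to sign for odd $n$. For odd $n$, however, Theorem \ref{thm:kernel} gives
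$$\psi_z(\theta(h))=\psi_z(\theta(h)^*)=-\psi_z(\theta(h)),$$
so both sides of \eqref{eq:pairing} are zero. The remaining assertions follow because $\theta$ is surjective and $H^{2n}(\G,\R)$ is the dual space of $H_{2n}(\G,\R)$.
\end{proof}

We obtain a version of the higher GNS construction \cite[Theorem 4.3]{LN} that needs no assumption on $\SC_n$.

\begin{thm}\label{thm:gns}
\begin{enumerate}
\item[(1)] Let $z\in Z^n(\G,\pi)$. The formula $\phi_z(D(a))=\langle\pi(a)z,z\rangle$ defines a functional on $\im D$ if and only if $z$ is isotropic. In that case $\phi_z$ is positive and hermitian.
\item[(2)] Every positive hermitian functional on $\im D$ equals $\phi_z$ for some isotropic cocycle $z$.
\item[(3)] For isotropic $z$, the functional $\phi_z$ extends to a positive hermitian functional on $A_{n-1}$ if and only if $z$ is a coboundary.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first statement is Proposition \ref{prop:cup}. Positivity follows from Lemma \ref{lem:cone}(2), and $\phi_z$ is hermitian because $D$ commutes with the involution.

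(2) If $\phi$ is positive and hermitian on $\im D$, then so is $\phi\circ D$ on $A_n$. By Lemma \ref{lem:gns} we have $\phi\circ D=\psi_z$ for some $z\in\Hs^{k_n}$. For $v\in N$ we get $\|\pi(v)z\|^2=\phi(D(v^*v))=0$, so $z$ is a cocycle. It is isotropic by (1).

(3) If $z=\pi(d)c$, then $\psi_c$ is an extension. Conversely, by Lemma \ref{lem:gns} an extension has the form $\psi_c$ with $c\in\Ks^{k_{n-1}}$ for a representation $(\rho,\Ks)$. Put $w=\rho(d)c$. For every $v\in P_n$,
$$\|\rho(v)w\|^2=\psi_c(D(v^*v))=\phi_z(D(v^*v))=\|\pi(v)z\|^2.$$
Hence $\rho(v)w\mapsto\pi(v)z$ extends to an equivariant isometry from the closure of $\rho(P_n)w$ into $\Hs$. Extending it by zero on the orthogonal complement gives an equivariant operator $U:\Ks\to\Hs$. Applying $U$ entrywise, we find $z=Uw=\pi(d)Uc$.
\end{proof}

\begin{rem}
The ``if'' part of (3) is \cite[Proposition 4.4]{LN}. It is reported there that Uri Bader and Saar Bader independently found a similar statement together with a converse. We include (3) for completeness.
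\end{rem}

\section{Vanishing of cohomology and sums of squares}

We first determine which elements of $\im D$ are sums of squares, up to small multiples of $\D^+$. Let $\mathcal S$ be the set of positive hermitian functionals $\psi$ on $A_n$ that vanish on $\ker D$ and satisfy $\psi(I)=1$. By Lemma \ref{lem:cone}(2), every $\psi\in\mathcal S$ descends to a positive hermitian functional on $\im D$. So Theorem \ref{thm:gns} gives
$$\mathcal S=\{\psi_z: z\text{ is an isotropic $n$-cocycle of norm $1$ in some representation}\}.$$

\begin{prop}\label{prop:duality}
Suppose that $d\neq0$. For every hermitian $a\in A_n$,
$$\sup\{t\in\R: D(a)-t\D^+\in\Sigma^2A_{n-1}\}=\min_{\psi\in\mathcal S}\psi(a).$$
Moreover, $D(a)-t\D^+\in\Sigma^2A_{n-1}$ for every $t$ smaller than this number.
\end{prop}

\begin{proof}
The last statement holds because $\D^+\in\Sigma^2A_{n-1}$. Denote the supremum by $m(a)$. Since $\D^+=D(I)$, Lemma \ref{lem:cone}(1) gives $m(a)>-\infty$. Let $\tau(b)$ be the sum of the coefficients of the identity element in the diagonal entries of a matrix $b$. Then $\tau$ is a positive functional and $\tau(\D^+)>0$, so $m(a)\leq\tau(D(a))/\tau(\D^+)<\infty$. It follows that $m$ is a real-valued, superadditive and positively homogeneous function on the hermitian elements of $A_n$, with $m(\pm I)=\pm1$.

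If $D(a-tI)\in\Sigma^2A_{n-1}$, then $a-tI\in\Sigma^2A_n+\ker D$ by Lemma \ref{lem:cone}(2). Hence $\psi(a)\geq m(a)$ for all $\psi\in\mathcal S$.

By the Hahn--Banach theorem there is a linear functional $\psi$ on the hermitian elements with $\psi\geq m$ and $\psi(a)=m(a)$. Extend it to $A_n$ by $\psi(b)=\psi((b+b^*)/2)$. From $m(\pm I)=\pm1$ we get $\psi(I)=1$. The function $m$ is non-negative on $\Sigma^2A_n$ and on the vector space of hermitian elements of $\ker D$. So $\psi$ is positive and vanishes on $\ker D$, that is, $\psi\in\mathcal S$.
\end{proof}

Let $\lambda_0\in[0,\infty]$ be the \emph{analytic spectral gap}: the supremum of the numbers $\lambda$ such that $\pi((\D^+)^2-\lambda\D^+)\geq0$ for all representations $\pi$.

\begin{thm}\label{thm:main}
Let $n\geq1$ and let $\G$ be a group of type $FP_n(\R)$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $(\D^+)^2-\lambda\D^+\in\Sigma^2A_{n-1}$ for some $\lambda>0$.
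\item[(2)] $q(x)\neq0$ for every representation $\pi$ and every non-zero $x\in H^n(\G,\pi)$.
\item[(3)] There is a class $h\in H_{2n}(\G,\R)$ such that $\langle q(x),h\rangle>0$ for every representation $\pi$ and every non-zero $x\in H^n(\G,\pi)$.
\item[(4)] Every positive hermitian functional on $\im D$ extends to a positive hermitian functional on $A_{n-1}$.
\end{enumerate}
If these conditions hold, then the membership in (1) holds for every $\lambda<\lambda_0$.
\end{thm}

\begin{proof}
If $d=0$, then $N=P_n$, all $n$-cocycles are zero, and everything is trivial. So assume that $d\neq0$. Condition (2) says that every isotropic cocycle is a coboundary, so it is equivalent to (4) by Theorem \ref{thm:gns}. Clearly (3) implies (2).

$(1)\Rightarrow(3)$. By \eqref{eq:Dgap} and Lemma \ref{lem:cone}(2), there is $b\in\Sigma^2A_n$ with $D(b)=D(\D^--\lambda I)$. Let $h\in H_{2n}(\G,\R)$ be the class defined by
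\begin{equation}\label{eq:h}
\theta(h)=b-\D^-+\lambda I\mod\SC_n.
\end{equation}
Let $\pi$ be a representation. Condition (1) gives $\|\pi(d)^*y\|^2\geq\lambda\|y\|^2$ for all $y$ in the image of $\pi(d)$, and hence for all $y$ in its closure. Thus $\pi(d)^*$ has closed image, and so does $\pi(d)$. Every non-zero class $x\in H^n(\G,\pi)$ is therefore represented by a non-zero harmonic cocycle $z$. By \eqref{eq:pairing},
$$\langle q(x),h\rangle=\psi_z(b)-\|\pi(d)^*z\|^2+\lambda\|z\|^2\geq\lambda\|z\|^2>0.$$

$(2)\Rightarrow(1)$. Apply Proposition \ref{prop:duality} to $a=\D^-$. It provides a representation $\pi$ and an isotropic cocycle $z$ of norm $1$ such that $(\D^+)^2-\lambda\D^+\in\Sigma^2A_{n-1}$ for every $\lambda<\mu$, where
$$\mu=\psi_z(\D^-)=\|\pi(d)^*z\|^2.$$
By (2) we have $z=\pi(d)c$ for some $c$. Then $\langle\pi(d)^*z,c\rangle=\|z\|^2=1$, so $\mu>0$. This proves (1). Finally, for every $\lambda<\lambda_0$,
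$$\mu=\langle\pi(\D^+)^2c,c\rangle\geq\lambda\langle\pi(\D^+)c,c\rangle=\lambda.$$
Hence $\mu\geq\lambda_0$, which proves the last assertion.
\end{proof}

\begin{cor}\label{cor:odd}
Suppose that $n$ is odd or that $H_{2n}(\G,\R)=0$. Then the conditions of Theorem \ref{thm:main} hold if and only if $H^n(\G,\pi)=0$ for every unitary representation $\pi$.
\end{cor}

\begin{proof}
In both cases $q$ is identically zero by Proposition \ref{prop:cup}, so condition (2) says that the cohomology vanishes.
\end{proof}

For groups of type $F_{n+1}$, the case $H_{2n}(\G,\R)=0$ can also be deduced by combining Corollary \ref{cor:SC} with \cite[Theorems 4.5 and 5.2]{LN}.

\section{Counterexamples in even degrees}\label{sec:counter}

In this section $n\geq2$ is even. We look for groups with non-zero unitary cohomology in degree $n$ on which the cup square has no non-trivial zero. Arithmetic groups provide examples of large dimension.

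\begin{example}\label{ex:sp}
Let $\G=\mathrm{Sp}_{2g}(\Z)$, a group of type $F_\infty$ with property $(T)$ for $g\geq2$. Bader and Sauer \cite[Theorem A]{BS} proved that $H^j(\G,\pi)=0$ for $1\leq j<g$ whenever $\pi$ is a unitary representation without non-zero invariant vectors. Hence $H^j(\G,\pi)=H^j(\G,\R)\otimes\Hs^\G$ in this range for every representation $(\pi,\Hs)$. By Borel's stability theorem \cite{borel-stable}, if $g$ is large enough in terms of $n$, then in degrees at most $2n$ the algebra $H^*(\G,\R)$ agrees with a polynomial algebra on generators of degrees $2,6,10,\dots$

Fix such a $g>n$. A non-zero class in $H^n(\G,\pi)$ can be written as a finite sum $x=\sum\alpha_i\otimes\xi_i$ with orthonormal $\xi_i\in\Hs^\G$ and non-zero $\alpha_i\in H^n(\G,\R)$. Then $q(x)=\sum\alpha_i^2$ is a sum of squares of non-zero real polynomials, so it is not zero. By Theorem \ref{thm:main}, $\G$ has an algebraic spectral gap in degree $n$, while $H^n(\G,\R)\neq0$.
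\end{example}

To reach dimension $2n$ we use the following vanishing theorem, which goes back to Garland \cite{garland} and Casselman \cite{casselman}. For this formulation see \cite[Theorem 1.2]{BS} or \cite[Theorem 1]{BS-survey}.

\begin{thm}\label{thm:garland}
Let $\La$ be a cocompact lattice in $\SL_m(\Q_p)$. Then $H^j(\La,\pi)=0$ for $1\leq j\leq m-2$ and every unitary representation $\pi$ of $\La$.
\end{thm}

\begin{lem}\label{lem:lattices}
There are groups $\La\leq L$ with finite classifying spaces of dimensions $n$ and $n+1$ respectively, such that:
\begin{enumerate}
\item[(1)] $H^j(\La,\pi)=0$ for $0<j<n$ and every representation $\pi$ of $\La$;
\item[(2)] $H^n(L,\pi)=0$ for every representation $\pi$ of $L$;
\item[(3)] $H^n(\La,\R)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a prime $p\equiv1\pmod4$. For $m\geq3$ put
$$L_m=\{g\in\SL_m(\Z[i,1/p]):\ \bar g^Tg=I,\ g\equiv I\bmod 3\}.$$
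This is a $\{p,\infty\}$-arithmetic subgroup of the special unitary group of the standard hermitian form on $\Q(i)^m$. The group of real points of this $\Q$-group is compact. Its group of $\Q_p$-points is $\SL_m(\Q_p)$, since $-1$ is a square in $\Q_p$. By the compactness criterion for anisotropic groups \cite{borel-adele}, $L_m$ is a cocompact lattice in $\SL_m(\Q_p)$. It is torsion-free by Minkowski's lemma, as the odd prime $3$ is unramified in $\Q(i)$. So $L_m$ acts freely and cocompactly on the Bruhat--Tits building, which is contractible of dimension $m-1$. The map $g\mapsto\mathrm{diag}(g,1)$ embeds $L_m$ in $L_{m+1}$.

Let $L=L_{n+2}$, and let $\La$ be a proper subgroup of finite index in $L_{n+1}$. One exists because $L_{n+1}$ is infinite and residually finite. Properties (1) and (2) follow from Theorem \ref{thm:garland}. By the same theorem, and because $n$ is even, the Euler characteristics satisfy $\chi(L_{n+1})=1+b_n(L_{n+1})\geq1$ and
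$$1+b_n(\La)=\chi(\La)=[L_{n+1}:\La]\,\chi(L_{n+1})\geq2,$$
where $b_n$ is the $n$-th Betti number. This proves (3).
\end{proof}

Fix such $\La$ and $L$. Let $\La_1=\La\times1$ and $\La_2=1\times\La$ be the factors of $\La\times\La$, let $p_1,p_2:\La\times\La\to\La$ be the projections, and let $\delta:\La\to\La\times\La$ be the diagonal embedding.

\begin{lem}\label{lem:diagonal}
Let $(\pi,\Hs)$ be a representation of $\La\times\La$ and put $\Hs_0=\Hs^{\La\times\La}$. The map $u\mapsto p_1^*u-p_2^*u$ is an isomorphism from $H^n(\La,\R)\otimes\Hs_0=H^n(\La,\Hs_0)$ onto the kernel of
$$\delta^*:H^n(\La\times\La,\Hs)\to H^n(\La,\Hs).$$
\end{lem}

\begin{proof}
We first claim that every $y\in H^n(\La\times\La,\Hs)$ has the form
\begin{equation}\label{eq:kunneth}
y=p_1^*x_1+p_2^*x_2,\qquad x_1\in H^n(\La_1,\Hs^{\La_2}),\quad x_2\in H^n(\La_2,\Hs^{\La_1}).
\end{equation}
Since $H^j(\La_2,\Hs)=0$ for $0<j<n$, the Hochschild--Serre spectral sequence gives an exact sequence
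$$H^n(\La_1,\Hs^{\La_2})\xrightarrow{p_1^*}H^n(\La\times\La,\Hs)\xrightarrow{\mathrm{res}}H^n(\La_2,\Hs)^{\La_1}.$$
Here $\La_1$ acts on $H^n(\La_2,\Hs)$ through the coefficients. Let $\Ks$ be the orthogonal complement of $\Hs^{\La_1}$. By Lemma \ref{lem:lattices}(1) with $j=1$, the group $\La_1$ has property $(T)$. Its Laplacian therefore acts on $\Ks$ as an invertible operator that commutes with $\La_2$, and so it acts invertibly on $H^n(\La_2,\Ks)$. On the other hand, the Laplacian lies in the augmentation ideal, so it annihilates $\La_1$-invariant classes. Hence $H^n(\La_2,\Ks)^{\La_1}=0$. It follows that $x_2=\mathrm{res}(y)$ lies in $H^n(\La_2,\Hs^{\La_1})$. The class $y-p_2^*x_2$ restricts to zero on $\La_2$, and exactness gives \eqref{eq:kunneth}.

The orthogonal projections onto $\Hs^{\La_1}$ and $\Hs^{\La_2}$ commute with each other and with $\La\times\La$. So there is an invariant orthogonal decomposition $\Hs=\Hs_0\oplus\Hs_1\oplus\Hs_2\oplus\Hs_3$ with
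$$\Hs^{\La_2}=\Hs_0\oplus\Hs_1,\qquad\Hs^{\La_1}=\Hs_0\oplus\Hs_2.$$
For $r=1,2$ write $x_r=u_r+w_r$, where $u_r$ has coefficients in $\Hs_0$ and $w_r$ has coefficients in $\Hs_r$. As $p_r\circ\delta$ is the identity, the components of $\delta^*y$ in $H^n(\La,\Hs_0)$, $H^n(\La,\Hs_1)$ and $H^n(\La,\Hs_2)$ are $u_1+u_2$, $w_1$ and $w_2$. Thus $\delta^*y=0$ implies $y=p_1^*u_1-p_2^*u_1$. Conversely, every class $p_1^*u-p_2^*u$ lies in $\ker\delta^*$, and it determines $u$ by restriction to $\La_1$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $\G=(\La\times\La)*_\La L$, where $\La$ is embedded diagonally in $\La\times\La$. Then:
\begin{enumerate}
\item[(1)] $\G$ has a finite classifying space of dimension $2n$, and $\cdim_\Q(\G)=2n$.
\item[(2)] $H^n(\G,\pi)\simeq H^n(\La,\R)\otimes\Hs^{\La\times\La}$ for every representation $(\pi,\Hs)$ of $\G$. In particular, $H^n(\G,\R)\neq0$.
\item[(3)] $\G$ satisfies the conditions of Theorem \ref{thm:main} in degree $n$.
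\end{enumerate}
\end{thm}

\begin{proof}
Consider the Mayer--Vietoris sequence of the amalgam \cite[VII.9]{brown}:
$$H^{n-1}(\La,\pi)\to H^n(\G,\pi)\to H^n(\La\times\La,\pi)\oplus H^n(L,\pi)\to H^n(\La,\pi).$$
By Lemma \ref{lem:lattices}, both $H^{n-1}(\La,\pi)$ and $H^n(L,\pi)$ vanish. So restriction to $\La\times\La$ maps $H^n(\G,\pi)$ isomorphically onto $\ker\delta^*$, and (2) follows from Lemma \ref{lem:diagonal}.

Let $x\in H^n(\G,\pi)$ be non-zero. Its restriction to $\La\times\La$ is $y=p_1^*u-p_2^*u$ with $u\neq0$. Write $u$ as a finite sum $\sum\alpha_i\otimes\xi_i$ with orthonormal $\xi_i\in\Hs^{\La\times\La}$ and non-zero $\alpha_i\in H^n(\La,\R)$. We have $\alpha_i^2\in H^{2n}(\La,\R)=0$, and $n$ is even. Therefore
$$q(y)=\sum_i(p_1^*\alpha_i-p_2^*\alpha_i)^2=-2\sum_i\alpha_i\times\alpha_i .$$
Choose $\beta\in H_n(\La,\R)$ with $\langle\alpha_1,\beta\rangle\neq0$. Then
$$\langle q(y),\beta\times\beta\rangle=-2\sum_i\langle\alpha_i,\beta\rangle^2<0 .$$
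Since $q(y)$ is the restriction of $q(x)$, we conclude that $q(x)\neq0$. This is condition (2) of Theorem \ref{thm:main}, so (3) holds.

Finally, the double mapping cylinder of the classifying spaces of $\La\times\La$, $\La$ and $L$ is a finite classifying space for $\G$, of dimension $\max(2n,n+1)=2n$. The preceding computation, applied to the trivial representation, shows that $H^{2n}(\G,\R)\neq0$. This proves (1).
\end{proof}

\section{Higher property $H_T$}

We return to an arbitrary $n\geq1$. Recall from \cite[Definition 6.1]{LN} that $\G$ has \emph{property $H_T^n$} if $\overline H^n(\G,\pi)=0$ for all unitary representations $\pi$ without non-zero invariant vectors. Splitting off the invariant vectors, we see that this holds if and only if, in every representation $(\pi,\Hs)$, all harmonic $n$-cocycles have their entries in $\Hs^\G$.

Fix a finite generating set $S$ of $\G$. Put $\D_0=\sum_{s\in S}(1-s)^*(1-s)$, $\eta=\mathrm{diag}(\D_0,\dots,\D_0)\in A_n$ and $\square=D(\eta)$. Then $\psi_z(\eta)\geq0$ for all $z$, with equality exactly when the entries of $z$ are invariant. We consider the following condition:
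\begin{equation}\label{eq:HT}
\text{for every $\varepsilon>0$ there is $R>0$ with }\ R(\D^+)^2-\square+\varepsilon\D^+\in\Sigma^2A_{n-1}.
\end{equation}
For $n=1$ it characterizes Shalom's property $H_T$, by \cite[Corollary 12]{ozawa-sub}. It was shown in \cite[Theorem 6.4]{LN} to characterize $H^n_T$ when $\ker D_{n-1}=\SC_n$.

\begin{thm}\label{thm:HT}
Condition \eqref{eq:HT} holds if and only if, in every representation $(\pi,\Hs)$, all isotropic harmonic $n$-cocycles have their entries in $\Hs^\G$.
\end{thm}

\begin{proof}
As before we may assume that $d\neq0$. The element in \eqref{eq:HT} equals $D(R\D^--\eta+\varepsilon I)$. If \eqref{eq:HT} holds and $z$ is isotropic and harmonic, then applying $\phi_z$ gives $\psi_z(\eta)\leq\varepsilon\|z\|^2$ for all $\varepsilon>0$. So $\psi_z(\eta)=0$.

Suppose that \eqref{eq:HT} fails for some $\varepsilon>0$. By Proposition \ref{prop:duality}, for each $R>0$ there is $\psi_R\in\mathcal S$ with
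$$R\,\psi_R(\D^-)+\varepsilon\leq\psi_R(\eta).$$
By Lemma \ref{lem:cone}(1), the set $\mathcal S$ is pointwise bounded. It is also closed, hence compact, in the topology of pointwise convergence. In particular $\psi_R(\D^-)\to0$ as $R\to\infty$, and a cluster point $\psi\in\mathcal S$ satisfies $\psi(\D^-)=0$ and $\psi(\eta)\geq\varepsilon$. Writing $\psi=\psi_z$, we obtain an isotropic harmonic cocycle whose entries are not all invariant.
\end{proof}

\begin{cor}\label{cor:HT}
If $n$ is odd or $H_{2n}(\G,\R)=0$, then \eqref{eq:HT} is equivalent to property $H_T^n$. For even $n$, the group of Theorem \ref{thm:counter} satisfies \eqref{eq:HT} but does not have property $H_T^n$.
\end{cor}

\begin{proof}
In the first case all cocycles are isotropic. For the group $\G$ of Theorem \ref{thm:counter}, an isotropic harmonic cocycle is a coboundary, hence zero, so \eqref{eq:HT} holds. Both inclusions defining the amalgam are proper, so $\La\times\La$ has infinite index in $\G$. The representation $\pi$ on $\ell^2(\G/(\La\times\La))$ thus has no non-zero $\G$-invariant vector, but it has a non-zero $(\La\times\La)$-invariant one. By Theorem \ref{thm:counter}(2) we have $H^n(\G,\pi)\neq0$. The algebraic spectral gap implies that $\pi(d)$ has closed image, so $\overline H^n(\G,\pi)\neq0$.
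\end{proof}

\section{Remarks and questions}

\subsection{Certificates in even degrees}

A solution of \eqref{eq:gap} can still certify vanishing in an even degree, after one more check. Written as $(\D^+)^2-\lambda\D^+=D(b)$ with $b\in\Sigma^2A_n$, it determines a class $h\in H_{2n}(\G,\R)$ by \eqref{eq:h}. The proof of Theorem \ref{thm:main} shows that $\langle q(x),h\rangle>0$ for all non-zero $x\in H^n(\G,\pi)$. So if $h=0$, the cohomology vanishes.

Conversely, suppose that $P_{n+1}$ has finite rank and that $H^n(\G,\pi)=0$ for all $\pi$. By the criterion of Bader and Nowak \cite{BN}, in the form given by the equivalence of (1) and (2) in \cite[Theorem 5.2]{LN}, which does not use the assumption on $\SC_n$, the matrix $b=d_n^*d_n+\D^--\lambda I$ is a sum of squares for some $\lambda>0$. This solution has $\theta(h)=d_n^*d_n\bmod\SC_n$, so $h=0$.

\subsection{Lower degrees and reducedness}

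The groups of Theorem \ref{thm:counter} have the smallest possible dimension, but they split as amalgams and so fail property $(T)$. The groups of Example \ref{ex:sp} have property $(T)$ and large dimension.

\begin{ques}
Let $n$ be even. Is there a group of type $F$ and dimension $2n$ that has an algebraic spectral gap in degree $n$, and whose unitary cohomology vanishes in degrees $1,\dots,n-1$ but not in degree $n$?
\end{ques}

Theorem \ref{thm:main} identifies the property expressed by \eqref{eq:gap} for every group and every degree. It does not decide whether some other equation characterizes the groups whose unitary cohomology in degree $n$ is always Hausdorff. That problem, \cite[Question 2]{LN}, is not addressed here.

\end{document}
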